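\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Alc}{\mathcal{A}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\title{The multiplicative eigenvalue problem in deterministic polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $K$ be a compact, simple, simply connected Lie group. The tuples of conjugacy classes of $K$ whose product contains the identity form a convex polytope. We show that membership in this polytope can be decided in deterministic polynomial time, in every Lie type, when the rank and the number of classes vary and the classes are written in binary. The algorithm builds a parabolic bundle over a small finite field that is as close to semistable as the generic one. Along the way we find a subrepresentation of maximal weight in a quiver representation, using a number of field operations polynomial in the bit length of the weights.
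\end{abstract}
\maketitle

\section{Introduction}

Suppose that $n$ special unitary matrices multiply to the identity. The multiplicative eigenvalue problem asks which spectra they can have. Biswas answered this for $2\times 2$ matrices \cite{BIS}. Agnihotri--Woodward \cite{AW} and Belkale \cite{BEL01} answered it in general: the logarithms of the eigenvalues range over a convex polytope, whose inequalities are indexed by Gromov--Witten invariants of Grassmannians.

The question makes sense for any compact, simple, simply connected group $K$. Each point $\mu$ of the fundamental alcove $\Alc$ labels the conjugacy class $C(\mu)$ of $\exp(2\pi i\mu)$, and we set
\[
\Delta_n(K)=\{(\mu^1,\ldots,\mu^n)\in\Alc^n \mid 1\in C(\mu^1)\cdots C(\mu^n)\}.
\]
This is again a polytope \cite{MW}, the \emph{multiplicative polytope}. Teleman and Woodward found inequalities for it \cite{TW}, and Belkale--Kumar \cite{BK} and Ressayre \cite{RES} shortened their list. These lists are far too long to check one by one.

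For sums of Hermitian matrices the same difficulty is resolved by linear programming, thanks to the honeycombs of Knutson and Tao and, in other types, the polytopes of Berenstein and Zelevinsky \cite{KT,BZ,DM,MNS}. For products in $\mathrm{SU}(N)$ there is Belkale's recursion \cite{BEL08}, and a formula of Fran\c{c}ois and Tarrago for the density of the product as a sum of volumes of many polytopes \cite{FT}. Neither gives a polynomial time test, and we know of no published one, even for $\mathrm{SU}(N)$. We prove the following.

\begin{thm}\label{MainThm}
There is a deterministic algorithm which, given the Dynkin type of $K$ and a rational point $\vec\mu\in\Alc^n$ with $n\geq3$, decides whether $\vec\mu\in\Delta_n(K)$. If not, it returns an affine inequality that holds on $\Delta_n(K)$ and fails at $\vec\mu$. The running time is polynomial in the rank of $K$, in $n$, and in the bit length of $\vec\mu$.
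\end{thm}

\begin{rmk}
In the additive problem, types B and C reduce to type A by a theorem of Belkale and Kumar \cite{BKISO}. The analogous reduction fails for products. Three diagonal matrices with spectrum $(1,1,-1,-1)$ can multiply to the identity in $\mathrm{SU}(4)$. In its symplectic subgroup, three such involutions with product one would commute, and each would be $-1$ on a quaternionic line. The product of two of them would then be $\pm1$, which is impossible.
\end{rmk}

\begin{cor}\label{MainCor}
The following can be done in deterministic polynomial time, with all numerical data other than $n$ and the rank written in binary.
\begin{enumerate}
\item Maximizing a rational linear function over $\Delta_n(K)$.
\item Deciding whether the space of $\mathfrak{sl}_N$ conformal blocks on $\PP^1$ with weights $\lambda_1,\ldots,\lambda_n$ and level $\ell$ is non-zero.
\end{enumerate}
\end{cor}

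\subsection{Methods}

By the Mehta--Seshadri correspondence \cite{MS,TW}, we have to decide whether a generic parabolic bundle on $\PP^1$ is semistable. There are two obstacles: the weights are large, and we have no explicit generic bundle.

The first is a question about quivers. For a weight $\sigma\in\Z^{Q_0}$ on the vertices of a quiver and a representation $X$, put $\sigma(X)=\sum_v\sigma_v\dim X_v$. Algorithms for non-commutative rank \cite{IQS} maximize $\sigma$ over the subrepresentations of a given representation, in time polynomial in the \emph{magnitude} of $\sigma$ \cite{HUS,IOS}. We need the following improvement.

\begin{thm}\label{QuiverThm}
Let $W$ be a representation of a finite quiver over a field $\F$, of total dimension $D$, and suppose that $|\F|>2D^2$. A subrepresentation maximizing $\sigma$ can be found deterministically, with a number of field operations polynomial in $D$, the size of the quiver, and the bit length of $\sigma$.
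\end{thm}

The proof adapts three ideas to a linear-algebraic version of cuts in a network. These are capacity scaling \cite{EK}, the sparse connectivity certificates of Nagamochi and Ibaraki \cite{NI}, and the use of Wong sequences as augmenting paths \cite{IKQS}. The theorem gives no control of bit lengths over $\mathbb{Q}$, so we work over a prime field of polynomial size.

For the second obstacle we start from a split bundle and improve it. If its worst subbundle is unobstructed, then the generic bundle has a subbundle of the same kind, and we are done. Otherwise we pass to the associated graded bundle and reassemble the pieces in the opposite order. This move comes from Langton's proof of semistable reduction \cite{LAN}. It preserves an orthogonal or symplectic structure together with its deformation class, and it needs no choice of a general point. Reading the weights one bit at a time keeps the number of moves polynomial.

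\subsection{Outline}
\begin{itemize}
\item Section \ref{PolySec}: we restate membership in $\Delta_n(K)$, for classical $K$, in terms of vector bundles with flags.
\item Section \ref{QuiverSec}: we prove Theorem \ref{QuiverThm}. This section is independent of the others.
\item Section \ref{FlipSec}: we describe the improvement step and deduce Theorem \ref{MainThm} and Corollary \ref{MainCor}.
\end{itemize}

\subsection{Notation}
Let $G$ be the complexification of $K$, of rank $r$, with Borel subgroup $B$ and highest root $\theta$. A maximal parabolic $P\supseteq B$ has fundamental weight $\omega_P$ and Schubert cells $C_w=BwP/P$. We mark the points $z_i=i$ of $\PP^1$, for $1\le i\le n$.

For classical $G$, let $N$ be the dimension of the vector representation. We record $\mu\in\Alc$ by its eigenvalues $\mu_1,\ldots,\mu_N$ on the standard basis. In type A they are decreasing with sum zero, and $\mu_1-\mu_N\le1$. In the other types $\mu_{N+1-a}=-\mu_a$, and the alcove is given by
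\begin{align*}
\mathrm{B}_r:&\quad \mu_1\ge\cdots\ge\mu_r\ge0,\quad \mu_1+\mu_2\le1,\\
\mathrm{C}_r:&\quad \tfrac12\ge\mu_1\ge\cdots\ge\mu_r\ge0,\\
\mathrm{D}_r:&\quad \mu_1\ge\cdots\ge\mu_{r-1}\ge|\mu_r|,\quad \mu_1+\mu_2\le1.
\end{align*}
In type A there is no bilinear form. There we call every subbundle $A$ isotropic and put $A^\perp=A$.

\section{The multiplicative polytope in the classical types}\label{PolySec}

In this section we recall the inequalities of $\Delta_n(K)$ and express them through the degrees of subbundles. The outcome is Proposition \ref{Criterion}.

\subsection{The inequalities of the polytope}

Call $(P,d,w_1,\ldots,w_n)$ \emph{generic} if, for general $g_1,\ldots,g_n\in G$, some map $f:\PP^1\to G/P$ of degree $d$ satisfies $f(z_i)\in g_iC_{w_i}$ for all $i$.

\begin{thm}[{\cite[Section 4]{TW}; see also \cite[Section 5]{BK}}]\label{TWThm}
The set $\Delta_n(K)$ is a rational polytope. It consists of the $\vec\mu\in\Alc^n$ such that
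\[
\sum_{i=1}^n\omega_P(w_i^{-1}\mu^i)\le d
\]
for all generic $(P,d,w_1,\ldots,w_n)$ with $P$ maximal.
\end{thm}

These inequalities say that the trivial bundle with general flags is semistable. The equivalence is usually stated for rational points with all $\theta(\mu^i)<1$. It extends to all of $\Alc^n$ because both conditions define rational polytopes containing the origin.

\subsection{Flagged bundles}

For the rest of this section $G$ is classical. Fix an odd prime $p>n$. All fields and schemes in this section lie over $\Z_{(p)}$, so the $z_i$ are distinct and different from $0$ and $\infty$.

A \emph{filtered bundle} over a field is a vector bundle $A$ on $\PP^1$ with a chain $0=F^i_0A\subseteq\cdots\subseteq F^i_NA=A_{z_i}$ for each $i$. A subsheaf is filtered by taking preimages for $a\geq1$, and a quotient bundle by taking images. For real numbers $\nu=(\nu^i_a)$ put
\begin{align}
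\deg_\nu A&=\deg A+\sum_{i,a}\nu^i_a\dim (F^i_aA/F^i_{a-1}A)\notag\\
&=\deg A+\rk A\sum_i\nu^i_1-\sum_i\sum_{a<N}(\nu^i_a-\nu^i_{a+1})\dim (A_{z_i}/F^i_aA).\label{DegEq}
\end{align}
This is additive over a subbundle and its quotient. The \emph{type} of $A$ consists of $\deg A$ and the numbers $\dim F^i_aA$. We call $\nu$ \emph{admissible} if $\nu^i_1\ge\cdots\ge\nu^i_N\ge\nu^i_1-1$ for all $i$, and \emph{strict} if all these inequalities are strict.

\begin{lemma}\label{Basic}
Let $\nu$ be admissible, and let $\phi:A\to A'$ be a map of filtered bundles that respects the filtrations and is generically an isomorphism. Then $\deg_\nu A\le\deg_\nu A'$. If $\nu$ is strict and equality holds, then $\phi$ is an isomorphism of filtered bundles.
\end{lemma}
\begin{proof}
Let $l_i$ be the corank of $\phi$ at $z_i$. Then $\deg A'-\deg A\ge\sum_i l_i$ and
\[
\dim (A'_{z_i}/F^i_aA')\le\dim (A_{z_i}/F^i_aA)+l_i.
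\]
By \eqref{DegEq}, $\deg_\nu A'-\deg_\nu A\ge\sum_il_i(1-\nu^i_1+\nu^i_N)\ge0$. For strict $\nu$, equality forces $l_i=0$ for all $i$, and equality in each of the estimates used.
\end{proof}

\begin{defin}
A \emph{flagged bundle} $x$ is a vector bundle $V$ of rank $N$ and degree zero on $\PP^1$ with a complete flag $F^i_\bullet$ in each fiber $V_{z_i}$. Outside type A it also carries a non-degenerate $\OO$-valued form, alternating in type C and symmetric in types B and D, and we require $(F^i_a)^\perp=F^i_{N-a}$. For $x$ over a field, put
\[
h_x(\nu)=\max_A\deg_\nu A,
\]
where $A$ runs over all subbundles over the algebraic closure, including $0$ and $V$. A subbundle attaining the maximum is a \emph{maximizer}.
\end{defin}

We call $\nu$ \emph{symmetric} if $\nu^i_{N+1-a}=-\nu^i_a$ for all $i$ and $a$. In type A every $\nu$ counts as symmetric.

\begin{lemma}\label{Maximizer}
Let $\nu$ be admissible.
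\begin{enumerate}
\item There is a maximizer $A$ contained in all the others. If $x$ is defined over $\F_p$, so is $A$.
\item If $\nu$ is symmetric, then $A$ is isotropic and $A^\perp$ is a maximizer.
\item If $x$ is a specialization of $y$, then $h_x(\nu)\ge h_y(\nu)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $A_1\vee A_2$ be the saturation of $A_1+A_2$. Lemma \ref{Basic}, applied to $A_1/(A_1\cap A_2)\to(A_1\vee A_2)/A_2$, gives
\[
\deg_\nu A_1+\deg_\nu A_2\le\deg_\nu(A_1\cap A_2)+\deg_\nu(A_1\vee A_2).
\]
So maximizers are closed under intersection. The smallest one is Galois invariant.

(2) When there is a form, $V/A^\perp$ is the filtered dual of $A$, and $\deg_\nu V=0$. Hence $\deg_\nu A^\perp=\deg_\nu A$, and $A\subseteq A^\perp$ by (1).

(3) It suffices to treat a family over a discrete valuation ring, with a maximizer defined over the fraction field. Its flat limit is a subsheaf $I$ of the special fiber, of the same rank and degree. The rank of the map from the fiber at $z_i$ to $V_{z_i}/F^i_a$ can only drop in the limit, so $\deg_\nu I\ge h_y(\nu)$ by \eqref{DegEq}. Now saturate $I$ and use Lemma \ref{Basic}.
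\end{proof}

Flagged bundles form a smooth algebraic stack over $\Z_{(p)}$. Each connected component $\MM$ is therefore irreducible. Once $\MM$ is fixed, we write $h(\nu)$ for the value of $h_x(\nu)$ at its generic point. By Lemma \ref{Maximizer},
\begin{equation}\label{GenericEq}
h(\nu)\le h_x(\nu)\quad\text{for all }x\in\MM\text{ and all admissible }\nu.
\end{equation}

\subsection{Normalizing the weights in types B and D}

In types A and C every point of $\Alc^n$ is admissible. In types B and D this fails when $\mu^i_1>\frac12$ or $\mu^i_r<0$. We correct it by moving to another component of the stack.

\begin{prop}\label{Criterion}
Given $\vec\mu\in\Alc^n$, one can write down an affine substitution $\vec\lambda\mapsto\tilde\lambda$ with integer coefficients and a flagged bundle $x^0$ over $\Z_{(p)}$ with the following properties. Let $\MM$ be the component containing $x^0$.
\begin{enumerate}
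\item The system $\tilde\mu$ is admissible and symmetric, and $|\tilde\mu^i_a|\le1$.
\item The bundle underlying $x^0$ is $\OO(l)\oplus\OO^{N-2}\oplus\OO(-l)$ with $0\le l\le n$.
\item A point $\vec\lambda\in\Alc^n$ lies in $\Delta_n(K)$ if and only if $\deg_{\tilde\lambda}A\le0$ for every isotropic subbundle $A$ of the generic member of $\MM$.
\end{enumerate}
In particular, $\vec\mu\in\Delta_n(K)$ if and only if $h(\tilde\mu)=0$.
\end{prop}
\begin{proof}
Start with the identity substitution and the trivial bundle with standard flags. Triviality of the bundle is an open condition, so the generic point of this component is the trivial bundle with a generic point of $(G/B)^n$, in characteristic zero.

A map $\PP^1\to G/P$ of degree $d$ is an isotropic subbundle $A$ of the trivial bundle. If its positions at the marked points are $w_1,\ldots,w_n$, then
\[
\deg_\lambda A=c\Big(\sum_i\omega_P(w_i^{-1}\lambda^i)-d\Big),
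\]
where $c=2$ if $\omega_P$ is a spin weight and $c=1$ otherwise. The only non-zero proper isotropic subbundles not obtained in this way are those of rank $r-1$ in type $\mathrm{D}_r$. For these, $\deg_\lambda A$ is the average of its values on the two maximal isotropic subbundles containing $A$. So (3) holds by Theorem \ref{TWThm}. In types A and C there is nothing more to do.

In the orthogonal types we use two involutions of the stack, each acting at one point $z_i$. Let $t$ be a local coordinate there. Choose a formal local basis $e_1,\ldots,e_N$ in which the form is the standard antidiagonal one and which induces the flag at $z_i$.

The first involution changes the bundle and the flag to those given by the basis
\[
te_N,\ e_2,\ \ldots,\ e_{N-1},\ t^{-1}e_1.
\]
To see that this is intrinsic and works in families, let $V_a\subseteq V$ be the sheaf of sections whose value at $z_i$ lies in $F^i_a$. Its dual with respect to the form satisfies $V_{N-1}\subset V\subset V_{N-1}^*$. The quotient $V_{N-1}^*/V_{N-1}$ is a hyperbolic plane, in which $V$ gives one isotropic line. The new bundle is given by the other line, and the new flag consists of the images of $V_1,\ldots,V_{N-1}$. We accompany this involution by the substitution $(\lambda^i_1,\lambda^i_N)\mapsto(\lambda^i_N+1,\lambda^i_1-1)$.

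The second involution, in type D, replaces $F^i_r$ by the other maximal isotropic subspace containing $F^i_{r-1}$. It exchanges $e_r$ and $e_{r+1}$, and we accompany it by exchanging $\lambda^i_r$ and $\lambda^i_{r+1}$.

Over an algebraically closed field, the basis can be chosen so that a given isotropic subbundle $A$ is locally spanned by some of the $e_a$. Indeed, this holds in the fiber by the Bruhat decomposition, and the basis lifts because the orbit maps from the orthogonal group to the isotropic Grassmannian are smooth. In such a basis, one sees that each involution with its substitution preserves $\deg_\lambda A$. For example, if $e_1\in A$, then the first involution raises $\deg A$ by one and replaces the weight $\lambda^i_1$ by $\lambda^i_1-1$. Hence (3) is preserved.

Apply the first involution wherever $\mu^i_1>\frac12$, and the second wherever $\mu^i_r<0$. This gives (2), and it gives (1) because $1-\mu^i_1\ge\mu^i_2$. The last assertion follows from Lemma \ref{Maximizer}(2).
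\end{proof}

\section{Subrepresentations of maximal weight}\label{QuiverSec}

In this section we prove Theorem \ref{QuiverThm}. We regard $W$ as the vector space $\bigoplus_vW_v$, and let $\mathcal{R}\subseteq\operatorname{End}(W)$ be the algebra generated by the arrows and the projections to the $W_v$. A basis of $\mathcal{R}$ is found by linear algebra, and the subrepresentations are the $\mathcal{R}$-stable subspaces. We assume $D\geq 1$ and put $e=(D+1)^2$.

\subsection{Networks and cut functions}

\begin{defin}
A \emph{network} is an $a\times b$ matrix $Z$ with entries in the $e$-dimensional space $\mathcal{E}=\Hom(\F\oplus W,\,W\oplus\F)$. We also view it as a linear map
\[
Z=\begin{pmatrix}S&M\\T&C\end{pmatrix}:\ \F^b\oplus W^b\longrightarrow W^a\oplus\F^a.
\]
Its \emph{cut function} assigns to a subrepresentation $X$ the rank $c_Z(X)$ of the induced map
\[
\F^b\oplus X^b\longrightarrow(W/X)^a\oplus\F^a.
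\]
An element of $\mathcal{E}$ \emph{crosses} $X$ if the induced map $\F\oplus X\to W/X\oplus\F$ is non-zero.
\end{defin}

The elements that do not cross $X$ form a subspace of $\mathcal{E}$. For a scalar row vector $\xi$ and a scalar column vector $\eta$ we have $\xi Z\eta\in\mathcal{E}$. Cut functions are non-negative and add under direct sums.

The function $\dim X_v$ is a cut function: take one column, whose entries are a basis of $W_v^*$ viewed as maps $W\to\F$. So is $\dim (W_v/X_v)$: take one row, whose entries are a basis of $W_v$ viewed as maps $\F\to W$.

\begin{lemma}\label{Moves}
Let $Z$ be an $a\times b$ network.
\begin{enumerate}
\item If $T\ne0$, one can compute a network of the same size with cut function $c_Z-1$.
\item Let $Y:W^a\to W^b$ be a matrix with entries in $\mathcal{R}$, extended by zero to a map $W^a\oplus\F^a\to\F^b\oplus W^b$. If $1-YZ$ is invertible, then $Z(1-YZ)^{-1}$ has the same cut function as $Z$.
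\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose $u\in\F^b$ and a functional $\tau$ on $\F^a$ with $\tau Tu=1$, and take $Z-(Zu)(\tau Z)$. For every $X$, the vector $u$ lies in $\F^b\oplus X^b$ and $\tau$ is defined on $(W/X)^a\oplus\F^a$. So this performs one step of Gaussian elimination on the induced map, which lowers its rank by one.

(2) Put $Z'=Z(1-YZ)^{-1}$. The bijection $y\mapsto y'=y-YZy$ satisfies $Z'y'=Zy$. If $Zy\in X^a\oplus0$, then $YZy\in 0\oplus X^b$, so $y$ lies in $\F^b\oplus X^b$ exactly when $y'$ does. The two induced maps therefore have kernels of equal dimension.
\end{proof}

\subsection{Lowering and shrinking a network}

Both procedures below use a number of field operations polynomial in $D$, the size of the network, and the parameter $R$ where it occurs. What matters is that the bounds on their output do not depend on the size of the network.

\begin{prop}\label{Lower}
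Given a network $Z$, one can find either a network of the same size with cut function $c_Z-1$, or a subrepresentation $X$ with $c_Z(X)\le e^2$.
\end{prop}
\begin{proof}
By Lemma \ref{Moves}(1) we may assume $T=0$. Let $X^{(0)}=0$ and let $\Xi_0$ be the space of all row vectors. At step $k\ge1$, look for $\xi_k\in\Xi_{k-1}$ and $\eta_k$ such that
\[
\xi_kZ\eta_k=\begin{pmatrix}s_k&m_k\\0&c_k\end{pmatrix}
\]
crosses $X^{(k-1)}$. It is enough to try basis vectors. Stop if there is no such pair, or if $c_k(X^{(k-1)})\ne0$. Otherwise put
\[
X^{(k)}=X^{(k-1)}+\mathcal{R}s_k+\mathcal{R}m_kX^{(k-1)},\qquad
\Xi_k=\{\xi\in\Xi_{k-1}\mid\xi Z\eta_k=0\}.
\]
The subrepresentations $X^{(k)}$ increase strictly, so we stop at some $k\le D+1$. At that point $\Xi_{k-1}$ has codimension at most $De$.

If there was no crossing pair, the rows in $\Xi_{k-1}$ contribute nothing to $c_Z(X^{(k-1)})$. Hence $c_Z(X^{(k-1)})\le(D+1)De\le e^2$.

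Suppose instead that $c_k(X^{(k-1)})\ne0$. By construction $X^{(k-1)}$ has a basis of vectors
\[
\alpha_lm_{j_l}\alpha_{l-1}\cdots m_{j_2}\alpha_1s_{j_1},\qquad j_1<\cdots<j_l<k,\quad\alpha_i\in\mathcal{R},
\]
and we can maintain such a basis as we go. Choose one of these vectors that $c_k$ does not kill. Discard the unused pairs and renumber, so that $j_i=i$ and $k=l+1$. We still have
\begin{equation}\label{TriEq}
\xi_iZ\eta_j=0\quad\text{for }i>j.
\end{equation}
Put $Y=\sum_{i=1}^l\eta_{i+1}\alpha_i\xi_i$. The lower left block of $Z(1-tYZ)^{-1}$ is
\[
T(t)=\sum_{q\ge1}t^q\,CY(MY)^{q-1}S.
\]
The coefficient of $t^q$ in $\xi_{l+1}T(t)\eta_1$ is the sum, over all sequences $i_1,\ldots,i_q$, of
\[
(\xi_{l+1}C\eta_{i_q+1})\,\alpha_{i_q}\,(\xi_{i_q}M\eta_{i_{q-1}+1})\cdots(\xi_{i_2}M\eta_{i_1+1})\,\alpha_{i_1}\,(\xi_{i_1}S\eta_1).
\]
By \eqref{TriEq}, a non-zero term has $i_1=1$, $i_{j+1}\le i_j+1$ and $i_q=l$. For $q=l$ only the sequence $1,\ldots,l$ qualifies, and its term is $c_{l+1}\alpha_lm_l\cdots m_2\alpha_1s_1\ne0$.

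The map $Y$ has rank at most $lD\le D^2$. Factoring it through its image shows that $\det(1-tYZ)$ and $\det(1-tYZ)\,\xi_{l+1}T(t)\eta_1$ are polynomials of degree at most $D^2$. Both are non-zero, so among any $2D^2+1$ elements of $\F$ there is a value of $t$ at which neither vanishes. Apply Lemma \ref{Moves}(2) to $tY$, and then Lemma \ref{Moves}(1).
\end{proof}

\begin{prop}\label{Shrink}
Given a network $Z$ and an integer $R\geq1$, one can find a network $Z'$ with at most $2Re^2$ rows and $2Re^3$ columns such that $\min(c_{Z'},R)=\min(c_Z,R)$.
\end{prop}
\begin{proof}
Let $\Xi_0$ be the space of all row vectors. In round $k=1,\ldots,R$, choose at most $e$ pairs $(\xi,\eta)$ with $\xi\in\Xi_{k-1}$, whose values $\xi Z\eta$ span the same subspace of $\mathcal{E}$ as the values of all such pairs. Let $\Xi_k$ consist of those $\xi\in\Xi_{k-1}$ for which $\xi Z\eta=0$ for each $\eta$ just chosen.

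Let $\Xi$ be spanned by all the chosen $\xi$ together with a complement of $\Xi_R$. Then $\dim\Xi\le Re+Re^2$. Let $Z'$ have the rows $\xi Z$, as $\xi$ runs over a basis of $\Xi$. Clearly $c_{Z'}\le c_Z$.

Fix $X$. If in some round no chosen value crosses $X$, then no $\xi Z\eta$ with $\xi\in\Xi_R$ crosses $X$, and so $c_{Z'}(X)=c_Z(X)$. Otherwise take a crossing pair $(\xi_k,\eta_k)$ from each round. The $R\times R$ matrix $(\xi_iZ\eta_j)$ is triangular, and its diagonal entries cross $X$. Hence $c_{Z'}(X)\ge R$.

Finally, keep only a maximal linearly independent set of columns of $Z'$. This does not change the cut function, and it leaves at most $e\dim\Xi$ columns.
\end{proof}

\subsection{Proof of Theorem \ref{QuiverThm}}

Put $u_v=(e^2+1)|\sigma_v|$, and for $j\ge0$ let
\[
f_j(X)=\sum_{\sigma_v>0}\lfloor u_v/2^j\rfloor\dim (W_v/X_v)+\sum_{\sigma_v<0}\lfloor u_v/2^j\rfloor\dim X_v.
\]
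Maximizing $\sigma$ is the same as minimizing $f_0$. We have $f_j=2f_{j+1}+g_j$, where $g_j\le D$ is the cut function of a network with at most $D$ rows and $D$ columns.

Let $R=2e^2+D$. By descending induction on $j$ we construct a network $Z_j$ of the size given by Proposition \ref{Shrink}, an integer $n_j$, and a subrepresentation $X^j$, such that
\begin{equation}\label{InvEq}
\min(c_{Z_j},R)=\min(f_j-n_j,R),\qquad c_{Z_j}(X^j)\le e^2.
\end{equation}
We begin at the least $j$ for which all $u_v<2^j$, with the zero network, $n_j=0$ and $X^j=0$.

For the inductive step, let $Z$ be the direct sum of two copies of $Z_{j+1}$ and a network for $g_j$. Then
\[
\min(c_Z,2R)=\min(f_j-2n_{j+1},2R),\qquad c_Z(X^{j+1})\le R.
\]
Apply Proposition \ref{Lower} repeatedly until it returns a subrepresentation, which we call $X^j$. Since cut functions are non-negative, the cut function is lowered $k\le R$ times. Put $n_j=2n_{j+1}+k$. The new cut function agrees with $f_j-n_j$ after truncation at $2R-k\ge R$. Proposition \ref{Shrink} now gives $Z_j$.

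For $j=0$, \eqref{InvEq} says that $f_0\ge n_0$ everywhere and that $f_0(X^0)\le n_0+e^2$. All values of $f_0$ are multiples of $e^2+1$, so $X^0$ minimizes $f_0$. Each stage takes polynomially many operations in $D$, and the number of stages is the bit length of the largest $u_v$. \qed

\section{Reversing extensions and proof of the main theorem}\label{FlipSec}

In this section we combine Theorem \ref{QuiverThm} with the improvement step outlined in the introduction. Until the last subsection $G$ is classical, and $x$ is a flagged bundle over $\F_p$ lying in a component $\MM$, with underlying bundle $V$.

\subsection{Finding the smallest maximizer}

Let $\nu$ be rational and admissible with $|\nu^i_a|\le2$, and put $m=2n$. Consider the quiver representation $W$ with spaces
\[
W_0=H^0(V(m-1)),\qquad W_1=H^0(V(m)),\qquad W_{i,a}=V_{z_i}/F^i_a\quad(1\le a<N).
\]
Its arrows are the two multiplications $W_0\to W_1$ by the homogeneous coordinates, and the evaluations $W_1\to W_{i,a}$. Give it the weight
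\[
\sigma(X)=\dim X_0+\Big(\sum_i\nu^i_1-m\Big)(\dim X_1-\dim X_0)-\sum_{i,a}(\nu^i_a-\nu^i_{a+1})\dim X_{i,a}.
\]

\begin{prop}\label{Reduce}
Suppose that $X$ maximizes $\sigma$, and let $I(m)\subseteq V(m)$ be the subsheaf generated by $X_1$. Then the saturation of $I$ is a maximizer for $x$ and $\nu$.
\end{prop}
\begin{proof}
Let $X$ be any subrepresentation. Consider the map $X_0\otimes\OO(-1)\to X_1\otimes\OO$ which, at each point, multiplies by a linear form vanishing there. It is injective on fibers. Its cokernel $\mathcal{X}$ is thus a vector bundle of rank $\dim X_1-\dim X_0$ and degree $\dim X_0$, with $H^0(\mathcal{X})=X_1$.

Evaluation gives a surjection $\mathcal{X}\to I(m)$. Its kernel has no sections, so it has degree at most zero. Hence
\[
\deg I+m\rk I\ge\dim X_0,\qquad\rk I\le\dim X_1-\dim X_0.
\]
Also $\dim (I_{z_i}/F^i_aI)\le\dim X_{i,a}$ and $\sum_i\nu^i_1\le m$. So \eqref{DegEq} gives $\deg_\nu I\ge\sigma(X)$, and by Lemma \ref{Basic} the same holds for the saturation of $I$.

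It remains to find a subrepresentation of weight $h_x(\nu)$. Let $A$ be a maximizer defined over $\F_p$. Every quotient line bundle of $A$ has $\deg_\nu\ge0$, hence degree at least $-m$. So $A(m)$ is globally generated and $H^1(A(m-1))=0$. The spaces $H^0(A(m-1))$, $H^0(A(m))$ and $A_{z_i}/F^i_aA$ form a subrepresentation, whose weight is $\deg_\nu A$ by Riemann--Roch.
\end{proof}

Suppose that $|\nu^i_a|\le1$ and that $q$ is a common denominator of $\nu$. Subtracting $1/(q(N+1))$ from every $\nu^1_a$ breaks ties in favor of small rank. After this change, and after clearing denominators in $\sigma$, Theorem \ref{QuiverThm} computes the \emph{smallest} maximizer, provided that $p>2(\dim W)^2$.

\subsection{Reversing an extension}

Now let $\nu$ be strict and symmetric, and let $A$ be the smallest maximizer. Put $U=A^\perp/A$ and $A'=V/A^\perp$; in type A we have $U=0$. The bundle $A\oplus U\oplus A'$, with the induced form and the direct sum filtrations, is a flagged bundle $\bar x$. It lies in $\MM$, being the fiber at $t=0$ of the Rees family
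\[
t^{-1}A[t]+A^\perp[t]+tV[t]\ \subseteq\ V[t,t^{-1}],
\]
whose other fibers are isomorphic to $x$.

Let $\g$ be the sheaf of endomorphisms of $A\oplus U\oplus A'$ that preserve the flags and, if there is a form, are skew-adjoint. It has direct summands
\[
\g_1\subseteq\mathcal{H}om(A,U)\oplus\mathcal{H}om(U,A'),\qquad\g_2\subseteq\mathcal{H}om(A,A').
\]

\begin{prop}\label{Persist}
If $H^1(\g_1)=H^1(\g_2)=0$, then the generic member of $\MM$ has an isotropic subbundle of the same type as $A$. In particular $h_x(\nu)=h(\nu)$.
\end{prop}
\begin{proof}
The summand $A$ of $\bar x$ is a section of the bundle of isotropic Grassmannians, and at each $z_i$ it lies in a Schubert cell of the flag there. The tangent space to this cell is the image of the Lie algebra of the stabilizer of the flag. Therefore $\g_1\oplus\g_2$ is the sheaf of sections of the normal bundle that are tangent to these cells.

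Its $H^1$ vanishes. So the normal bundle also has vanishing $H^1$, and its sections surject onto the sum of the normal spaces to the cells. It follows that, over a smooth chart of $\MM$, the scheme of sections passing through the same cells is smooth over the chart at $(\bar x,A)$. A smooth map is open and $\MM$ is irreducible, so the generic member has such a section of the same degree. Thus $h(\nu)\ge\deg_\nu A=h_x(\nu)$, and \eqref{GenericEq} gives equality.
\end{proof}

Suppose on the contrary that $H^1(\g_j)\ne0$ for $j=1$ or $j=2$. Cover $\PP^1$ by the complements of $\infty$ and of $0$. On the overlap choose a section $\zeta$ of $\g_j$ that is not a coboundary. Since $\zeta^3=0$, the map $1+\zeta+\zeta^2/2$ is an automorphism of $\bar x$ over the overlap, preserving the form and the flags. Regluing $\bar x$ by it gives a flagged bundle $x'$ over $\F_p$, which we call a \emph{reversal} of $x$. Scaling $\zeta$ to zero shows that $x'\in\MM$.

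\begin{prop}\label{Improve}
Either $h_{x'}(\nu)<h_x(\nu)$, or the two are equal and the smallest maximizer of $x'$ has larger rank than $A$.
\end{prop}
\begin{proof}
The bundle $V'$ underlying $x'$ has a filtration whose successive quotients, from the bottom, are the filtered bundles $A'$, $U$ and $A$. Since $A$ and $A^\perp$ are maximizers for $x$, all subbundles of $U$ and of $A'$ have $\deg_\nu\le0$. Since $A$ is the smallest maximizer, its proper subbundles have $\deg_\nu<h_x(\nu)$.

Let $L$ be a subbundle of $V'$. Intersect it with this filtration and apply Lemma \ref{Basic} to the three pieces. We get $\deg_\nu L\le h_x(\nu)$, with equality only if $L\to A$ is generically surjective. It remains to exclude equality when $\rk L=\rk A$.

In that case $L\to A$ is an isomorphism of filtered bundles, by Lemma \ref{Basic} and the strictness of $\nu$. On the two charts, $L$ is then the graph of maps
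\[
(\phi_0,\psi_0),\ (\phi_\infty,\psi_\infty):A\to U\oplus A'
\]
that respect the filtrations. When there is a form, their adjoints respect the filtrations too, because $(F^i_a)^\perp=F^i_{N-a}$. The gluing map carries the first graph to the second.

If $j=1$, comparing the $U$-components shows that $\phi_\infty-\phi_0$ is the component $A\to U$ of $\zeta$. Hence $\zeta=(\phi_\infty-\phi_\infty^*)-(\phi_0-\phi_0^*)$. If $j=2$, comparing the $A'$-components gives $\zeta=\psi_\infty-\psi_0$, and when there is a form we may replace each $\psi$ by $(\psi-\psi^*)/2$. In both cases $\zeta$ is a coboundary in $\g_j$, contrary to its choice.
\end{proof}

\begin{rmk}\label{Effective}
These constructions are effective. We store $x$ as a splitting $V=\bigoplus\OO(a_k)$, the matrix of the form, and bases for the flags. Passing from $X_1$ to $A$, $\bar x$, $\g_j$ and $x'$ takes a bounded number of the following operations: duals, sums, tensor products, kernels of maps of split bundles, imposing linear conditions at the $z_i$, and regluing. Saturations and quotients are obtained from kernels and duals.

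The summands of each resulting bundle $E$ have degrees bounded polynomially in $N$, $n$ and $\max|a_k|$. For subsheaves this follows from an upper bound on each summand and a lower bound on the total degree. For $V'$ it follows from its filtration. In this range of degrees the spaces $H^0(E(l))$ are computed by linear algebra, and minimal generators of $\bigoplus_lH^0(E(l))$ split $E$. If $\g_j$ has a summand of degree at most $-2$, we take for $\zeta$ its generator over $\mathbb{A}^1$ divided by the coordinate. So a reversal costs time polynomial in $N$, $n$, $\max|a_k|$ and $\log p$.
\end{rmk}

\subsection{Proof of Theorem \ref{MainThm} and its corollary}

\begin{proof}[Proof of Theorem \ref{MainThm}]
Suppose first that $G$ is classical. By trial division, find the least prime $p>288N^4n^2$. Take $\tilde\mu$, $x^0$ and $\MM$ from Proposition \ref{Criterion}, and let $q$ be a common denominator of $\tilde\mu$. For $j\ge0$ define weights $\nu(j)$ by
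\[
\nu(j)^i_a=\frac{\langle2^j\tilde\mu^i_a\rangle+\frac{N+1}2-a}{2^j+N}.
\]
Here $\langle\,\cdot\,\rangle$ rounds down in type A, and toward zero in the other types. These weights are strict and symmetric, and have absolute value at most one. In the maximum norm,
\[
\|\nu(j)-\tilde\mu\|\le\frac{2N}{2^j+N}.
\]
As functions of $\nu$, all of $\deg_\nu A$, $h_x(\nu)$ and $h(\nu)$ are Lipschitz with constant $Nn$.

Let $J$ be least with $2^J>4N^2nq$. The algorithm starts with $x=x^0$ reduced modulo $p$, and runs through phases $j=0,\ldots,J$. In phase $j$ it computes the smallest maximizer $A$ for $\nu(j)$. If $H^1(\g_1\oplus\g_2)\neq0$, it replaces $x$ by a reversal and repeats. Otherwise the phase ends, and $h_x(\nu(j))=h(\nu(j))$ by Proposition \ref{Persist}.

\emph{The number of reversals.} At the start of phase $j\ge1$ we have
\[
h_x(\nu(j))-h(\nu(j))\le2Nn\,\|\nu(j)-\nu(j-1)\|\le\frac{12N^2n}{2^j+N}.
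\]
The final bound also holds for $j=0$, since $h\geq0$ and $h_{x^0}(\nu)\le(N+1)n$ whenever $\|\nu\|\le1$. The values of $h_x(\nu(j))$ are multiples of $1/(2(2^j+N))$, and by \eqref{GenericEq} they never fall below $h(\nu(j))$. So they decrease at most $24N^2n$ times. By Proposition \ref{Improve}, a phase has $O(N^3n)$ reversals.

\emph{The cost of each step.} Reversals do not increase $h_x(\nu(j))$. By \eqref{GenericEq} applied to $x^0$, we have $h(\nu(j-1))\le(N+1)n$. Hence $h_x(\nu(j))\le(3N+1)n$ at all times. Every summand of $V$ therefore has degree at most $(3N+2)n\le4Nn$, and at least $-4N^2n$ because $\deg V=0$. The representation $W$ of Proposition \ref{Reduce} then has dimension at most $12N^2n$. By our choice of $p$, Theorem \ref{QuiverThm} applies over $\F_p$. Together with Remark \ref{Effective}, this shows that the whole algorithm runs in polynomial time.

\emph{The answer.} Let $A$ be the last maximizer computed. Its type occurs for an isotropic subbundle of the generic member of $\MM$, so $\deg_{\tilde\mu}A\le h(\tilde\mu)$. On the other hand $\deg_{\nu(J)}A=h(\nu(J))$, which gives
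\[
\deg_{\tilde\mu}A\ge h(\tilde\mu)-2Nn\,\|\nu(J)-\tilde\mu\|>h(\tilde\mu)-1/q.
\]
Both $\deg_{\tilde\mu}A$ and $h(\tilde\mu)$ lie in $\frac1q\Z$, so they are equal. By Proposition \ref{Criterion}, $\vec\mu\in\Delta_n(K)$ exactly when this number is zero. If it is positive, then $\deg_{\tilde\lambda}A\le0$ is an inequality in $\vec\lambda$ that holds on $\Delta_n(K)$ and fails at $\vec\mu$.

Finally let $G$ be one of the five exceptional groups. Then $\Delta_3(K)$ is a fixed rational polytope. Let $\kappa\mapsto\kappa^*$ be the linear involution of $\Alc$ with $C(\kappa^*)=C(\kappa)^{-1}$. Considering partial products, we see that $\vec\mu\in\Delta_n(K)$ if and only if there are $\kappa_1,\ldots,\kappa_n\in\Alc$ with
\[
\kappa_1=\mu^1,\qquad\kappa_n=0,\qquad(\kappa_{i-1},\mu^i,\kappa_i^*)\in\Delta_3(K)\quad(2\le i\le n).
\]
This is a linear program with $O(n)$ variables and constraints. When it is infeasible, a Farkas certificate gives the required inequality.
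\end{proof}

\begin{proof}[Proof of Corollary \ref{MainCor}]
(1) The inequalities of Theorem \ref{TWThm} that do not hold on all of $\Alc^n$ have polynomial bit length, and Theorem \ref{MainThm} is a separation algorithm. The ellipsoid method therefore optimizes over $\Delta_n(K)$ in polynomial time \cite[Theorem 6.4.9]{GLS}.

(2) Identify weights with coweights by the trace form. By Belkale's quantum saturation theorem \cite{BEL08}, the space of conformal blocks is non-zero if and only if $\sum_i\lambda_i$ lies in the root lattice and $(\lambda_1/\ell,\ldots,\lambda_n/\ell)\in\Delta_n(\mathrm{SU}(N))$. The first condition is a congruence, and Theorem \ref{MainThm} decides the second.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW}
{\sc Agnihotri, S., and Woodward, C.}
\newblock Eigenvalues of products of unitary matrices and quantum Schubert calculus.
\newblock {\em Math. Res. Lett. 5} (1998), 817--836.

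\bibitem{BEL01}
{\sc Belkale, P.}
\newblock Local systems on $\PP^1-S$ for $S$ a finite set.
\newblock {\em Compositio Math. 129} (2001), 67--86.

\bibitem{BEL08}
{\sc Belkale, P.}
\newblock Quantum generalization of the Horn conjecture.
\newblock {\em J. Amer. Math. Soc. 21} (2008), 365--408.

\bibitem{BKISO}
{\sc Belkale, P., and Kumar, S.}
\newblock Eigencone, saturation and Horn problems for symplectic and odd orthogonal groups.
\newblock {\em J. Algebraic Geom. 19} (2010), 199--242.

\bibitem{BK}
{\sc Belkale, P., and Kumar, S.}
\newblock The multiplicative eigenvalue problem and deformed quantum cohomology.
\newblock {\em Adv. Math. 288} (2016), 1309--1359.

\bibitem{BZ}
{\sc Berenstein, A., and Zelevinsky, A.}
\newblock Tensor product multiplicities, canonical bases and totally positive varieties.
\newblock {\em Invent. Math. 143} (2001), 77--128.

\bibitem{BIS}
{\sc Biswas, I.}
\newblock A criterion for the existence of a parabolic stable bundle of rank two over the projective line.
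\newblock {\em Internat. J. Math. 9} (1998), 523--533.

\bibitem{DM}
{\sc De Loera, J., and McAllister, T.}
\newblock On the computation of Clebsch--Gordan coefficients and the dilation effect.
\newblock {\em Experiment. Math. 15} (2006), 7--19.

\bibitem{EK}
{\sc Edmonds, J., and Karp, R.}
\newblock Theoretical improvements in algorithmic efficiency for network flow problems.
\newblock {\em J. ACM 19} (1972), 248--264.

\bibitem{FT}
{\sc Fran\c{c}ois, Q., and Tarrago, P.}
\newblock Positive formula for the product of conjugacy classes on the unitary group.
\newblock Preprint, 2024.

\bibitem{GLS}
{\sc Gr\"otschel, M., Lov\'asz, L., and Schrijver, A.}
\newblock {\em Geometric algorithms and combinatorial optimization}.
\newblock Springer-Verlag, Berlin, 1988.

\bibitem{HUS}
{\sc Huszar, A.}
\newblock Non-commutative rank and stability of quiver representations.
\newblock Preprint, 2021.

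\bibitem{IKQS}
{\sc Ivanyos, G., Karpinski, M., Qiao, Y., and Santha, M.}
\newblock Generalized Wong sequences and their applications to Edmonds' problems.
\newblock {\em J. Comput. System Sci. 81} (2015), 1373--1386.

\bibitem{IQS}
{\sc Ivanyos, G., Qiao, Y., and Subrahmanyam, K.~V.}
\newblock Constructive non-commutative rank computation is in deterministic polynomial time.
\newblock {\em Comput. Complexity 27} (2018), 561--593.

\bibitem{IOS}
{\sc Iwamasa, Y., Oki, T., and Soma, T.}
\newblock Algorithmic aspects of semistability of quiver representations.
\newblock Preprint, 2024.

\bibitem{KT}
{\sc Knutson, A., and Tao, T.}
\newblock The honeycomb model of $\mathrm{GL}_n(\mathbb{C})$ tensor products. I. Proof of the saturation conjecture.
\newblock {\em J. Amer. Math. Soc. 12} (1999), 1055--1090.

\bibitem{LAN}
{\sc Langton, S.}
\newblock Valuative criteria for families of vector bundles on algebraic varieties.
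\newblock {\em Ann. of Math. 101} (1975), 88--110.

\bibitem{MS}
{\sc Mehta, V.~B., and Seshadri, C.~S.}
\newblock Moduli of vector bundles on curves with parabolic structures.
\newblock {\em Math. Ann. 248} (1980), 205--239.

\bibitem{MW}
{\sc Meinrenken, E., and Woodward, C.}
\newblock Hamiltonian loop group actions and Verlinde factorization.
\newblock {\em J. Differential Geom. 50} (1998), 417--469.

\bibitem{MNS}
{\sc Mulmuley, K., Narayanan, H., and Sohoni, M.}
\newblock Geometric complexity theory III: on deciding nonvanishing of a Littlewood--Richardson coefficient.
\newblock {\em J. Algebraic Combin. 36} (2012), 103--110.

\bibitem{NI}
{\sc Nagamochi, H., and Ibaraki, T.}
\newblock A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph.
\newblock {\em Algorithmica 7} (1992), 583--596.

\bibitem{RES}
{\sc Ressayre, N.}
\newblock On the quantum Horn problem.
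\newblock Preprint, 2013.

\bibitem{TW}
{\sc Teleman, C., and Woodward, C.}
\newblock Parabolic bundles, products of conjugacy classes and Gromov--Witten invariants.
\newblock {\em Ann. Inst. Fourier 53} (2003), 713--748.

\end{thebibliography}
\end{document}
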